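# The Bernstein inequality for sums of shifts of an inverse multiquadric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\phi=(1+|\cdot|^2)^{-N}$ on $\mathbb R^d$, $d\ge2$, and let $S$ be a linear combination of $n$ shifts of $\phi$ with arbitrary centers and coefficients. Inverse theorems for nonlinear approximation require a bound for the Besov norm $\|S\|_{\dot B^s_{\tau\tau}}$, $1/\tau=s/d+1/p$, in terms of $\|S\|_{L_p}$ and $n$ alone. Nielsen recently showed that the ratio of the two norms can be as large as $n^{s(d+1)/(2d)}$, and asked whether this power is optimal. We prove that it is, whenever $1<p<\infty$ and $\phi\in L_p$. For $p\ge2$ the largest ratio has exactly this order. For $p<2$ we determine it up to a factor $n^\varepsilon$. In the borderline case $2Np=d$, where $\phi$ just fails to be in $L_p$, the ratio is unbounded already for $n=2$. We deduce an inverse theorem whose range of smoothness cannot be enlarged.

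**AMS subject classification:** 41A17, 41A27, 41A46, 42B35, 47B35

**Key Words:** nonlinear approximation, Bernstein inequality, radial basis functions, inverse multiquadrics, Poisson kernel, Besov spaces, Hankel operators

## 1. Introduction

Radial basis function methods, kernel mixtures and the method of fundamental solutions all produce approximants of the form
$$S=\sum_{k=1}^n c_k\,\phi(\cdot-\xi_k),\qquad c_k\in\mathbb C,\quad \xi_k\in\mathbb R^d .\tag{1.1}$$
We write $\Sigma_n$ for the set of these sums. When the centers $\xi_k$ are adapted to the target function, the cost of $S$ is the number $n$ of its terms, and nothing prevents the centers from clustering. To learn which functions can be approximated at a given rate, one needs a Bernstein inequality for all of $\Sigma_n$. For approximation in $L_p$, the relevant smoothness spaces are the Besov spaces $\dot B^s_{\tau\tau}$ with $1/\tau=s/d+1/p$. The quantity to be determined is therefore
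$$\mathcal B_n:=\sup_{0\ne S\in\Sigma_n\cap L_p}\frac{\|S\|_{\dot B^s_{\tau\tau}}}{\|S\|_{p}} .\tag{1.2}$$

Most Bernstein inequalities for radial basis functions involve the minimal distance between the centers, see [10, 18], and so give no information on (1.2). The classical inequalities that involve only $n$ are univariate. They are due to Pekarskii [13], Peller [14] and Semmes [17] for rational functions, and to Erdélyi [5] for shifted Gaussians.

In several variables, Kyriazis and Petrushev [8] proved a Jackson inequality with the rate $n^{-s/d}$ for shifts and dilates of a smooth, sufficiently decaying function. See also [7] for the Gaussian. Petrushev [16, Problem 2] asked whether the companion Bernstein inequality, with the factor $n^{s/d}$, holds for
$$\phi=(1+|\cdot|^2)^{-N}.\tag{1.3}$$
Nielsen [12, Theorem 1.2.2] showed that it fails even without dilations: for $d\ge2$, $N>1$, $1<p<\infty$ and large $n$,
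$$\mathcal B_n\ge c\,n^{\gamma},\qquad \gamma:=\frac{s(d+1)}{2d}.$$
He asked whether the power $\gamma$ is optimal [12, Problem 5.3.1(b)]. We know of no earlier upper bound for $\mathcal B_n$ when $d\ge2$.

In this paper we show that $\gamma$ is the correct power whenever the function (1.3) belongs to $L_p$, that is, whenever $2Np>d$. More precisely,
$$\mathcal B_n\asymp n^{\gamma}\quad(2\le p<\infty),\qquad\qquad c\,n^\gamma\le\mathcal B_n\le C_\varepsilon n^{\gamma+\varepsilon}\quad(1<p<2).$$
For $d=2$, and also for $2N\ge d$, this covers every choice of parameters in Nielsen's theorem. The restriction on $N$ cannot simply be dropped, since $\mathcal B_2=\infty$ when $2Np=d$. We do not treat the range $2Np<d$, and we do not know whether $\varepsilon$ can be removed when $p<2$.

The proof uses the method of Peller and Semmes, in which a Besov norm is estimated by a Schatten norm of a Hankel operator of rank $n$. As in [17], the off-diagonal part of the operator is absorbed as an error. The new point concerns the factor $e^{-|\omega|}$ in $\widehat\phi$. The curvature of the sphere makes the Hankel operator almost block diagonal with respect to Fefferman's parabolic decomposition [6] of frequency space, so that the $n$ available dimensions must be shared among all directions. As a result, the part of $S$ at frequency $\lambda\ge1$ behaves like a function supported on a set of measure $n\lambda^{-(d+1)/2}$. Parabolic decompositions also occur in the study of Hankel operators on Paley–Wiener spaces, for Schatten exponents at least one, see [1]. Here we need exponents that tend to zero.

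Our assumptions on $\phi$ are listed in §2, and the operator theory that we need is collected in §3. The main estimate is proved in §4. In §5 we show that very high and very low frequencies can be neglected. The Bernstein inequality is derived in §6. Its sharpness and the inverse theorem are the subject of §7.

## 2. The setting

Throughout, $d\ge2$, $1<p<\infty$, $s>0$ and $1/\tau=s/d+1/p$. We use $\widehat f(\omega)=\int f(x)e^{-ix\cdot\omega}dx$. The constants $c,C$ may depend on $\phi$ and on the fixed parameters, but never on $n$ or $S$.

We assume that $\phi\in L_p(\mathbb R^d)$ and that $\widehat\phi$ is an integrable function. Our first assumption describes its shape.

**A1:** *We have $\widehat\phi(\omega)=m(\omega)e^{-|\omega|}$, where $m$ is smooth and without zeros on $\mathbb R^d\setminus0$, and for every multi-index $\mathbf a$,*
$$|\partial^{\mathbf a}m(\omega)|\le C_{\mathbf a}|\omega|^{-|\mathbf a|}|m(\omega)|.$$

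The function $1/m$ then satisfies the same bounds. Integrating $\nabla\log|m|$ along a ray and a circular arc, we obtain
$$|m(\omega)|\le C\max\Big(\frac{|\omega|}{|\eta|},\frac{|\eta|}{|\omega|}\Big)^{C}|m(\eta)|,\qquad \omega,\eta\neq0.\tag{2.1}$$

The second assumption concerns the origin only.

**A2:** *There is $\alpha\ge0$ with $\kappa:=d-d/p-\alpha>0$ such that $c\le|m(\omega)|\le C|\omega|^{-\alpha}$ for $0<|\omega|\le1$.*

**Example 1: Inverse multiquadrics.** Let $\phi$ be given by (1.3), with $2Np>d$, and put $\nu:=N-d/2$. Then $\widehat\phi(\omega)$ is a constant multiple of $|\omega|^\nu K_{|\nu|}(|\omega|)$. By the standard integral formula for this Bessel function,
$$m(\omega)=c\,|\omega|^{\nu+|\nu|}I(|\omega|),\qquad I(t):=\int_0^\infty e^{-ty}\big(y(y+2)\big)^{|\nu|-1/2}\,dy .$$
We have $t^k|I^{(k)}(t)|\le C_kI(t/2)$, and the substitution $y\mapsto2y$ gives $I(t/2)\le CI(t)$. This proves **A1**. As $t\to0$, $I(t)$ has the order $t^{-2|\nu|}$ if $\nu\ne0$, and $\log(1/t)$ if $\nu=0$. Hence **A2** holds with $\alpha=0$ if $2N>d$, with any small $\alpha>0$ if $2N=d$, and with $\alpha=d-2N$ if $2N<d$. ∎

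**Example 2: Sources at a fixed depth.** The case $N=(d+1)/2$ is the Poisson kernel, for which $m$ is constant. The case $N=(d-1)/2$ is the Newtonian kernel of $\mathbb R^{d+1}$, with poles on one hyperplane and observed on a parallel one. It is covered when $p>d/(d-1)$. ∎

For $S$ as in (1.1),
$$\widehat S(\omega)=m(\omega)e^{-|\omega|}E(\omega),\qquad E(\omega):=\sum_{k=1}^nc_ke^{-i\xi_k\cdot\omega}.\tag{2.2}$$
Fix a smooth $\psi\ge0$, supported in $1/2\le|\omega|\le2$, with $\sum_{j\in\mathbb Z}\psi(2^{-j}\omega)=1$ for $\omega\ne0$. The dyadic blocks of $f$ are defined by $\widehat{f_j}:=\psi(2^{-j}\cdot)\widehat f$, and
$$\|f\|_{\dot B^s_{\tau\tau}}:=\Big(\sum_{j\in\mathbb Z}\big(2^{js}\|f_j\|_\tau\big)^\tau\Big)^{1/\tau}.$$
The blocks $S_j$ of $S\in\Sigma_n$ are Schwartz functions. Our estimates for them involve the numbers
$$V_j:=n\max\big(2^{-jd},2^{-j(d+1)/2}\big),\qquad D_j:=2^{jd}V_j=n\max\big(1,2^{j(d-1)/2}\big).\tag{2.3}$$
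One should think of $V_j$ as the measure of the set on which $S_j$ lives, and of $D_j$ as the number of wavelets needed to represent it. Note that $V_k\le2^{d|j-k|}V_j$.

## 3. Hankel operators and plane wave expansions

In this section and the next we fix $0<r\le1$ and an integer $\ell>2d/r$. We put $Q:=[-1,1]^d$.

For a function $F$ on a subset $\Omega$ of $\mathbb R^d$ or $\mathbb R^{2d}$, define
$$[F]_\Omega:=\inf\Big\{\sum_k|\gamma_k|^r:\ F(\zeta)=\sum_k\gamma_ke^{-ix_k\cdot\zeta}\ \text{ for all }\zeta\in\Omega\Big\}.$$
The infimum is over countable sums with real vectors $x_k$. This quantity is subadditive, submultiplicative, and invariant under invertible affine changes of variables. Let $\Omega$ be a fixed cube and $\Omega^*$ a larger concentric one. Cutting $F$ off and expanding it in a Fourier series gives
$$[F]_\Omega\le C\|F\|^r_{C^\ell(\Omega^*)}.\tag{3.1}$$

Let $U,U'\subset\mathbb R^d$ be bounded sets and $T(\omega,\eta)$ a bounded kernel. We denote by $\|T\|_{U\times U'}$ the $\ell_r$ quasi-norm of the singular values of the corresponding integral operator from $L_2(U')$ to $L_2(U)$. It does not increase when $U$ or $U'$ is made smaller, and its $r$-th power is subadditive [9]. A plane wave in $(\omega,\eta)$ is a unimodular function of $\omega$ times a unimodular function of $\eta$. Multiplying a kernel by a plane wave therefore does not change its singular values. It follows that
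$$\|FT\|^r_{U\times U'}\le[F]_{U\times U'}\|T\|^r_{U\times U'},\qquad \|F\|^r_{U\times U'}\le(|U||U'|)^{r/2}[F]_{U\times U'} .\tag{3.2}$$

Our first lemma recovers a plane wave expansion from a Hankel operator. It is a local form of estimates of Peller [14, 15].

**Lemma 3.1.** *If $g$ is smooth on $12Q$, then $[g]_Q\le C\|g(u+v)\|^r_{6Q\times6Q}$.*

**Proof:** Let $\chi$ be smooth, equal to $1$ on $Q$, and supported in the interior of $2Q$. Let
$$h(\zeta)=\sum_{k\in\mathbb Z^d}\gamma_ke^{i\pi k\cdot\zeta/2}$$
be the $4\mathbb Z^d$-periodization of $\chi g$. Since $h=g$ on $Q$, we have $[g]_Q\le\sum|\gamma_k|^r$. The exponentials are orthogonal on $2Q$, so the kernel $h(u+v)$ on $2Q\times2Q$ has the singular values $4^d|\gamma_k|$. On this set,
$$h(u+v)=\sum_{l\in\{-1,0,1\}^d}(\chi g)(u+v+4l).$$
After a translation in $v$, each term is a restriction of the kernel $(\chi g)(u+v)$ on $6Q\times6Q$. Finally, the factor $\chi(u+v)$ is removed by (3.1) and (3.2). ∎

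The second lemma is the only place in §§3–4 where the rank is used.

**Lemma 3.2.** *Let $U_1,U_2,\dots$ be finitely many disjoint bounded sets with union $W$. If $T$ has rank at most $n$ on $W\times W$, then*
$$\sum_i\|T\|^r_{U_i\times U_i}\le n^{1-r/2}\Big(\sum_i\|T\|^2_{L_2(U_i\times U_i)}\Big)^{r/2}+\sum_{i\ne i'}\|T\|^r_{U_i\times U_{i'}} .$$

**Proof:** Let $T_0$ be the block diagonal part of $T$, with singular values $s_1\ge s_2\ge\cdots$. The left side equals $\sum_ks_k^r$. By Hölder's inequality, its first $n$ terms contribute at most $n^{1-r/2}(\sum_k s_k^2)^{r/2}$, which is the first term on the right. Since $T$ has rank at most $n$, the number $s_{n+k}$ does not exceed the $k$-th singular value of $T_0-T$. The remaining terms therefore contribute at most $\|T_0-T\|_{W\times W}^r$, and subadditivity completes the proof. ∎

## 4. The size of a dyadic block

For a function supported on a set of measure $V$, Hölder's inequality gives $\|f\|_r\le V^{1/r-1/2}\|f\|_2$. The next theorem says that the blocks of $S$ obey essentially the same inequality.

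**Theorem 4.1.** *Assume* **A1**, *and let $0<r\le1$ and $M>0$. For every $S\in\Sigma_n$ and $j\in\mathbb Z$,*
$$\|S_j\|_r\le C\,V_j^{1/r-1/2}\sup_{k\in\mathbb Z}2^{-M|j-k|}\|S_k\|_2 .\tag{4.1}$$

To prove it, we decompose frequency space into plates. Put $\delta:=1/(1000d)$, and write $\omega^\circ:=\omega/|\omega|$. For each unit vector $\theta$, choose an orthogonal matrix $O_\theta$ with $O_\theta e_1=\theta$. For $\lambda>0$, define
$$w:=\min(\lambda,\lambda^{1/2}),\qquad A_{\lambda,\theta}:=\delta\,O_\theta\operatorname{diag}(\lambda,w,\dots,w),\qquad P(\lambda,\theta):=\lambda\theta+A_{\lambda,\theta}Q .$$
The determinant $\Delta_\lambda:=|\det A_{\lambda,\theta}|$ satisfies
$$n/\Delta_\lambda\asymp V_j\qquad\text{when }\lambda\asymp2^j.\tag{4.2}$$
Inspection of the matrix entries shows that, for $\lambda/2\le\lambda'\le2\lambda$,
$$\|A_{\lambda',\theta'}^{-1}A_{\lambda,\theta}\|\le C\Big(1+\frac\lambda w|\theta-\theta'|\Big).\tag{4.3}$$

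Let $\Lambda$ be the set of integer powers of $1+\delta/4$. For $\lambda\in\Lambda$, let $\Theta_\lambda$ be a maximal set of unit vectors at mutual distances at least $\delta w/(8\lambda)$. From now on, a *plate* is a set $P(\lambda,\theta)$ with $\lambda\in\Lambda$ and $\theta\in\Theta_\lambda$.

The halved plates $\lambda\theta+\frac12A_{\lambda,\theta}Q$ cover $\mathbb R^d\setminus0$. If two plates meet, their values of $\lambda$ are within a factor $2$ of each other, and their directions differ by at most $Cw/\lambda$. Thus each plate meets a bounded number of others. By (4.3), normalizing a family of bump functions yields a partition of unity $\sum_Pb_P=1$ on $\mathbb R^d\setminus0$ with the following property: the functions $u\mapsto b_P(\lambda\theta+A_{\lambda,\theta}u)$ are supported in $Q$, and their derivatives of each order are bounded uniformly in $P$.

Now fix $S\in\Sigma_n$ and $\lambda\in\Lambda$. The kernel that we use is
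$$T(\omega,\eta):=m(\lambda e_1)\,e^{-|\omega|}E(\omega+\eta)\,e^{-|\eta|}.$$
By (2.2), it is a sum of $n$ products of a function of $\omega$ and a function of $\eta$. Hence it has rank at most $n$. Also by (2.2),
$$T(\omega,\eta)=\widehat S(\omega+\eta)\,G(\omega,\eta),\qquad G(\omega,\eta):=\frac{m(\lambda e_1)}{m(\omega+\eta)}\,e^{-\Gamma(\omega,\eta)},\tag{4.4}$$
where
$$\Gamma(\omega,\eta):=|\omega|+|\eta|-|\omega+\eta|=\frac{|\omega||\eta|}{|\omega|+|\eta|+|\omega+\eta|}\,|\omega^\circ-\eta^\circ|^2 .\tag{4.5}$$
We study $T$ on the boxes
$$U_\theta:=\tfrac\lambda2\theta+6A_{\lambda,\theta}Q,\qquad\theta\in\Theta_\lambda .$$

**Lemma 4.2.** *Let $\theta,\theta'\in\Theta_\lambda$ with $|\theta-\theta'|\le1/4$, and put $t:=\lambda^{1/2}|\theta-\theta'|$. Regard $G$ as a function of $(u,v)\in7Q\times7Q$ through*
$$\omega=\tfrac\lambda2\theta+A_{\lambda,\theta}u,\qquad\eta=\tfrac\lambda2\theta'+A_{\lambda,\theta'}v .$$
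*Then $\|G\|_{C^\ell}\le Ce^{-ct^2}$. If $\theta=\theta'$, then also $\|1/G\|_{C^\ell}\le C$.*

**Proof:** The vectors $\omega/\lambda$ and $\eta/\lambda$ are affine functions of $(u,v)$ with bounded coefficients. Their lengths lie in $[0.49,0.51]$, and the length of their sum lies in $[0.97,1.02]$. By **A1** and (2.1), the quotient $m(\lambda e_1)/m(\omega+\eta)$ and its reciprocal are bounded in $C^\ell$. Moreover, the fraction in (4.5) equals $\lambda h$, where $h$ is bounded in $C^\ell$ and $h\ge c$.

Next,
$$\omega^\circ=\frac{O_\theta(1,z)}{\sqrt{1+|z|^2}},\qquad z:=\frac w\lambda\cdot\frac{\delta\,(u_2,\dots,u_d)}{1/2+\delta u_1}.$$
Since $w/\lambda\le\lambda^{-1/2}$, we have
$$|\omega^\circ-\theta|\le\lambda^{-1/2},\tag{4.6}$$
and $\lambda^{1/2}(\omega^\circ-\theta)$ is bounded in $C^\ell$. The same holds for $\eta$ and $\theta'$. Consequently,
$$\Gamma=h\,\big|\lambda^{1/2}(\theta-\theta')+Z\big|^2,$$
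with $Z$ bounded in $C^\ell$. It follows that $\Gamma\ge ct^2-C$ and $\|\Gamma\|_{C^\ell}\le C(1+t)^2$. Both assertions follow. ∎

We can now compare the blocks of $T$ with plane wave expansions of $\widehat S$.

**Lemma 4.3.** (i) *For $\theta\in\Theta_\lambda$,*
$$[\widehat S]_{P(\lambda,\theta)}\le C\Delta_\lambda^{-r}\|T\|^r_{U_\theta\times U_\theta},\qquad \|T\|^2_{L_2(U_\theta\times U_\theta)}\le C\Delta_\lambda\int_{2U_\theta}|\widehat S|^2 .$$

(ii) *Let $\lambda\ge4$, and let $\theta,\theta',t$ be as in Lemma 4.2. Then*
$$\|T\|^r_{U_\theta\times U_{\theta'}}\le C\Delta_\lambda^re^{-ct^2}\sum_R[\widehat S]_R ,$$
*where $R$ runs over the plates that meet $U_\theta+U_{\theta'}$. Each such plate $R=P(\lambda'',\theta'')$ satisfies*
$$\lambda/2\le\lambda''\le2\lambda,\qquad|\theta''-\theta|\le C(1+t)\lambda^{-1/2}.\tag{4.7}$$

**Proof:** (i) Put $g(u):=\widehat S(\lambda\theta+A_{\lambda,\theta}u)$. In the coordinates of Lemma 4.2 we have $g(u+v)=T/G$. Passing to these coordinates divides the singular values by $\Delta_\lambda$. The first bound therefore follows from Lemma 3.1, after the factor $1/G$ is removed by (3.1), (3.2) and Lemma 4.2. The second follows from (4.4), since $|G|\le C$ and $U_\theta+U_\theta=2U_\theta$.

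(ii) Let $\zeta\in U_\theta+U_{\theta'}$. Then $0.97\lambda\le|\zeta|\le1.02\lambda$, and (4.6) gives $|\zeta^\circ-\theta|\le C(1+t)\lambda^{-1/2}$. This proves (4.7).

On $U_\theta\times U_{\theta'}$ we write
$$T=\sum_R\widehat S(\omega+\eta)\,G_R(\omega,\eta),\qquad G_R(\omega,\eta):=b_R(\omega+\eta)\,G(\omega,\eta).$$
By (4.3) and (4.7), the function $b_R(\omega+\eta)$ has $C^\ell$ norm at most $C(1+t)^\ell$ in the variables $(u,v)$. Lemma 4.2 and (3.1) then give $[G_R]_{U_\theta\times U_{\theta'}}\le Ce^{-ct^2}$, with a smaller $c>0$. Since $b_R$ vanishes outside $R$, we may replace $\widehat S$ in the $R$-th term by any plane wave series that represents it on $R$. Hence
$$[T]_{U_\theta\times U_{\theta'}}\le Ce^{-ct^2}\sum_R[\widehat S]_R ,$$
and the second inequality in (3.2) finishes the proof. ∎

**Proof of Theorem 4.1.** For $\lambda\in\Lambda$, define
$$a(\lambda):=\Delta_\lambda^{r/2}\sum_{\theta\in\Theta_\lambda}[\widehat S]_{P(\lambda,\theta)},\qquad\mathcal E(\lambda):=\|\widehat S\|_{L_2(\lambda/2\le|\zeta|\le2\lambda)} .$$
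We claim that for every $\varepsilon>0$,
$$a(\lambda)\le C_\varepsilon n^{1-r/2}\mathcal E(\lambda)^r+\varepsilon\max_{\lambda'\in\Lambda\cap[\lambda/2,2\lambda]}a(\lambda'),\tag{4.8}$$
and that the last term may be omitted when $\lambda<4$.

Let $K\ge3$ be an integer. We split $\Theta_\lambda$ into at most $C_K$ classes, so that any two distinct members of a class satisfy
$$K\lambda^{-1/2}\le|\theta-\theta'|\le1/4 .$$
For $\lambda\ge1$, we do this by coloring the graph of bounded degree that joins points at distance less than $K\lambda^{-1/2}$, and then intersecting the color classes with small caps. For $\lambda<1$, the set $\Theta_\lambda$ has bounded cardinality and we use singletons. If $\lambda<4$, all classes are necessarily singletons.

By (4.6), the boxes $U_\theta$ in one class are disjoint. So are the boxes $2U_\theta$, which lie in the annulus $\lambda/2\le|\zeta|\le2\lambda$. We apply Lemma 3.2 to each class, insert the bounds of Lemma 4.3, and add over the classes. This gives
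$$a(\lambda)\le C_Kn^{1-r/2}\mathcal E(\lambda)^r+C\Delta_\lambda^{r/2}\sum_{(\theta,\theta')}e^{-ct^2}\sum_R[\widehat S]_R .$$
Here $(\theta,\theta')$ runs over the pairs of distinct members of a common class, so that $t\ge K$. The constants $C,c$ in the last term do not depend on $K$.

By (4.7), a given plate $R$ occurs for at most $C(1+l)^{2d}$ pairs with $l\le t<l+1$. The set $\Lambda\cap[\lambda/2,2\lambda]$ has bounded cardinality, and $\Delta_{\lambda'}\asymp\Delta_\lambda$ on it. The last term is therefore at most
$$C\sum_{l\ge K}(1+l)^{2d}e^{-cl^2}\max_{\lambda'\in\Lambda\cap[\lambda/2,2\lambda]}a(\lambda').$$
Choosing $K$ large proves (4.8).

Next we absorb the last term of (4.8). Fix $j$, and assume, as we may, that the supremum in (4.1) is finite. Put
$$\pi(\lambda):=\min(2^{-j}\lambda,2^j/\lambda)^{Mr},\qquad X:=\sup_{\lambda\in\Lambda}\pi(\lambda)a(\lambda).$$
We check that $X<\infty$. For $\lambda<4$, we use (4.8) without its last term. For $\lambda\ge4$, the bounds (3.1), (2.1) and **A1** give
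$$[\widehat S]_P\le[E]_P[\widehat\phi]_P\le C\lambda^Ce^{-r\lambda/2}\sum_k|c_k|^r ,$$
and $\Theta_\lambda$ has at most $C\lambda^{d}$ elements, so $a(\lambda)$ is bounded.

Now (4.8), with $\varepsilon=2^{-Mr-1}$, yields
$$X\le Cn^{1-r/2}\sup_\lambda\pi(\lambda)\mathcal E(\lambda)^r\le Cn^{1-r/2}\Big(\sup_k2^{-M|j-k|}\|S_k\|_2\Big)^r.\tag{4.9}$$

It remains to return to $S_j$. If a plate $P=P(\lambda,\theta)$ meets the support of $\psi(2^{-j}\cdot)$, then $\lambda\asymp2^j$. Let $\varphi_P$ be the inverse Fourier transform of $\psi(2^{-j}\cdot)b_P$. A change of variables gives $\|\varphi_P\|_r^r\le C\Delta_\lambda^{r-1}$. An expansion $\widehat S=\sum\gamma_ke^{-ix_k\cdot\zeta}$ on $P$ expresses the corresponding piece of $S_j$ as $\sum\gamma_k\varphi_P(\cdot-x_k)$. Since $r\le1$, we obtain
$$\|S_j\|_r^r\le C\sum_{\lambda\in\Lambda,\ \lambda\asymp2^j}\Delta_\lambda^{r/2-1}a(\lambda)\le C\Delta_{2^j}^{r/2-1}X .$$
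Together with (4.9) and (4.2), this is (4.1). ∎

## 5. Very high and very low frequencies

Theorem 4.1 treats one block at a time. In order to add up the blocks, we need to know that only a limited range of them matters. For high frequencies we use the Turán–Nazarov inequality [11]. It states that if $f(t)=\sum_{k=1}^nc_ke^{i\mu_kt}$ with real $\mu_k$, and if $F$ is a subset of positive measure of an interval $I$, then
$$\sup_I|f|\le\big(A|I|/|F|\big)^{n-1}\sup_F|f| ,\tag{5.1}$$
where $A\ge1$ is an absolute constant.

**Lemma 5.1.** *Assume* **A1**. *There is a constant $C_0$ such that, for $S\in\Sigma_n$ and $\lambda\ge C_0n$,*
$$\int_{|\zeta|\ge\lambda}|\widehat S|^2\le Ce^{-\lambda}\int_{n\le|\zeta|\le2n}|\widehat S|^2 .$$

**Proof:** Fix a unit vector $\theta$ and put $f(t):=E(t\theta)$. On a subset of $[n,2n]$ of measure at least $n/2$, we have $|f|^2\le\frac2n\int_n^{2n}|f|^2$. For $t\ge2n$, we apply (5.1) with $I=[0,t]$, and then use (2.2) and (2.1). This gives
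$$|\widehat S(t\theta)|^2t^{d-1}\le C\,(2At/n)^{2n+C}e^{4n-2t}\int_n^{2n}|\widehat S(y\theta)|^2y^{d-1}dy .$$
If $C_0$ is large enough, then $(2At/n)^{2n+C}e^{4n}\le e^t$ for all $t\ge C_0n$. We conclude by integrating in $t$ and $\theta$. ∎

For low frequencies we use a known averaging argument for exponential sums, cf. [2].

**Lemma 5.2.** *Assume* **A1–2**. *There is a constant $c_0>0$ such that, for $S\in\Sigma_n$,*
$$\sup_{|\zeta|\le1}|E(\zeta)|^2\le Cn\int_{c_0n^{-1/d}\le|\zeta|\le2}|\widehat S|^2 .$$

**Proof:** Let $f_1,f_2,\dots$ be an orthonormal basis for the span of the exponentials in (2.2), in the space $L_2$ of the ball $|\zeta|\le1/2$. The integral of $\sum|f_k|^2$ over this ball is at most $n$. Hence $\sum|f_k(y)|^2\le Cn$ at some point $y$ of the ball. The span is invariant under translations, so we may expand $E(\cdot+\zeta-y)$ in this basis and evaluate at $y$. The Cauchy–Schwarz inequality gives
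$$H^2:=\sup_{|\zeta|\le1}|E(\zeta)|^2\le Cn\int_{|\zeta|\le2}|E|^2 .$$
The ball $|\zeta|<c_0n^{-1/d}$ contributes at most $Cc_0^dH^2$ to the right side, and this is at most $H^2/2$ if $c_0$ is small. On the rest of the domain of integration, $|E|\le C|\widehat S|$ by **A2** and (2.1). ∎

## 6. The Bernstein inequality

We are ready for the main result of the paper. Recall that $\gamma=s(d+1)/(2d)$.

**Theorem 6.1.** *Let $d\ge2$, $s>0$, $1<p<\infty$ and $1/\tau=s/d+1/p$. Assume that $\phi$ satisfies* **A1–2**. *If $p\ge2$, then*
$$\|S\|_{\dot B^s_{\tau\tau}}\le C\,n^{\gamma}\|S\|_p,\qquad S\in\Sigma_n .$$
*If $p<2$, then for every $\varepsilon>0$ the same inequality holds with $C_\varepsilon n^{\gamma+\varepsilon}$ in place of $Cn^\gamma$.*

By Example 1, the theorem applies to $\phi=(1+|\cdot|^2)^{-N}$ whenever $2Np>d$.

**Proof:** Normalize $\|S\|_p=1$, so that $\|S_j\|_p\le C$ for all $j$. Put
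$$\sigma:=\max(1/p-1/2,\,0),\qquad\mu_k:=V_k^{1/2-1/p}D_k^{\sigma}.$$
These numbers satisfy $\mu_k\le2^{d|j-k|}\mu_j$. We first show that
$$\|S_k\|_2\le C\mu_k,\qquad k\in\mathbb Z.\tag{6.1}$$

If $p\le2$, then $\mu_k=2^{kd(1/p-1/2)}$, and (6.1) is Young's inequality. Let $p>2$, and put $Y:=\sup_k\|S_k\|_2/\mu_k$. This number is finite. Indeed, the quotient decays exponentially in $2^k$ as $k\to\infty$, and by **A2** it is $O(2^{\kappa k})$ as $k\to-\infty$, with constants that may depend on $S$. Theorem 4.1, with $r=1$ and $M=d$, gives $\|S_j\|_1\le CV_j^{1-1/p}Y$. Define $\vartheta_0\in(0,1)$ by $1/2=\vartheta_0+(1-\vartheta_0)/p$. By Hölder's inequality,
$$\|S_j\|_2\le\|S_j\|_1^{\vartheta_0}\|S_j\|_p^{1-\vartheta_0}\le C\mu_jY^{\vartheta_0}.$$
Thus $Y\le CY^{\vartheta_0}$, and (6.1) follows.

Next we improve (6.1) at both ends of the scale. Let $J$ be the integer with $2^J\le n<2^{J+1}$. By Lemma 5.1 and (6.1),
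$$\|S_k\|_2\le C\exp(-2^{k-2})\,\mu_J\qquad\text{when }2^{k-1}\ge C_0n .$$
At the other end, (6.1) gives $\|S_k\|_2\le Cn$ for each of the $O(\log 2n)$ blocks that meet the annulus in Lemma 5.2. That lemma therefore yields $|E|\le Cn^2$ on the unit ball. By **A2**,
$$\|S_k\|_2\le Cn^22^{k(d/2-\alpha)}\le Cn^22^{\kappa k}\mu_k,\qquad k<0 .$$
Put $J_0:=\lceil2\kappa^{-1}\log_2n\rceil$. Combining these bounds, we find that for every $L>0$,
$$\|S_k\|_2\le C_L\,\mu_k\rho_k,\qquad\rho_k:=2^{-L(k-J)_+}\,2^{-\kappa(-J_0-k)_+}.\tag{6.2}$$

Now let $0<r<\min(\tau,1)$. We insert (6.2) into Theorem 4.1, with $M=d+L+\kappa$, and obtain
$$\|S_j\|_r\le C\,V_j^{1/r-1/p}D_j^\sigma\rho_j .$$
Define $\vartheta\in(0,1)$ by $1/\tau=\vartheta/r+(1-\vartheta)/p$. Hölder's inequality and the identity $2^{js}V_j^{1/\tau-1/p}=D_j^{s/d}$ give
$$2^{js}\|S_j\|_\tau\le C\,D_j^{\,s/d+\vartheta\sigma}\rho_j^{\vartheta}.\tag{6.3}$$

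We choose $L$ so that $\vartheta L>\frac{d-1}2(s/d+1)$, and add the $\tau$-th powers of (6.3). For $j\le0$ we have $D_j=n$, so these indices contribute at most
$$C(1+J_0)\,n^{\tau(s/d+\vartheta\sigma)}.$$
For $j>0$, the right side of (6.3) increases geometrically up to $j=J$ and decreases geometrically afterwards. Since $D_J\asymp n^{(d+1)/2}$, these indices contribute at most
$$Cn^{\tau(s/d+\vartheta\sigma)(d+1)/2}.$$
The second bound dominates the first, because $d\ge2$ and $J_0=O(\log 2n)$. Hence
$$\|S\|_{\dot B^s_{\tau\tau}}\le C\,n^{\gamma+\vartheta\sigma(d+1)/2}.$$
If $p\ge2$, then $\sigma=0$. If $p<2$, we use the fact that $\vartheta\to0$ as $r\to0$. ∎

## 7. Sharpness and an inverse theorem

For the functions (1.3) with $N>1$, the following lower bound is due to Nielsen [12, Theorem 1.2.2]. We include a short proof that covers all kernels satisfying our assumptions. It uses his frequency profile, which has bounded width in one direction and width $n^{1/2}$ in the others.

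**Proposition 7.1.** *Under the assumptions of Theorem 6.1, $\mathcal B_n\ge c\,n^\gamma$ for all $n\ge1$.*

**Proof:** It suffices to produce a suitable $S\in\Sigma_{4n}$ for large $n$. Write $\omega=(\omega_1,\bar\omega)$, put $t_0:=\pi n/4$, and define $S$ by (2.2) with
$$E(\omega):=\sin^n(\omega_1/n)\,\Big(\frac1n\sum_{l=1}^ne^{il(\omega_1-t_0)/n}\Big)^2 .$$
This is a sum of at most $4n$ exponentials. We have
$$|\sin(\omega_1/n)|^ne^{-|\omega|}=e^{nf(\omega/n)},\qquad f(y):=\log|\sin y_1|-|y| .$$
The function $f$ attains its maximum $f_*$ exactly at $\pm\frac\pi4e_1$. Within distance $1/10$ of these points, $f\le f_*-c|\bar y|^2$. Elsewhere, $f\le f_*-c(1+|y|)$.

Put $H:=e^{nf_*}|m(ne_1)|$ and $V:=n^{-(d-1)/2}$. Within distance $n/10$ of $\pm t_0e_1$, we obtain
$$|\widehat S(\omega)|\le CH(1+|\omega_1-t_0|)^{-2}e^{-c|\bar\omega|^2/n}.$$
Elsewhere,
$$|\widehat S(\omega)|\le CHe^{-cn}\min(|\omega|,|\omega|^{-1})^{2d}.$$
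Here we used (2.1) and, for $|\omega|\le1$, the bound $|E(\omega)|\le(|\omega|/n)^n$. With $J$ as in §6, it follows that
$$\|\widehat S\|_1\le CH/V,\qquad\|S_k\|_2\le CHV^{-1/2}2^{-d|k-J|}.$$
Since $V_J\asymp V$, Theorem 4.1 with $r=1$ and $M=d$ gives $\sum_k\|S_k\|_1\le CH$. Thus $S$ and each of its blocks have $L_1$ norm at most $CH$ and $L_\infty$ norm at most $CH/V$. In particular,
$$\|S\|_p\le CHV^{1/p-1}.$$

On the other hand, $|\widehat S|\ge cH$ on the set where $|\omega_1-t_0|\le1$ and $|\bar\omega|\le n^{1/2}$. Hence $\|S_j\|_2^2\ge cH^2/V$ for some $j$ with $2^j\asymp n$. In view of the $L_1$ and $L_\infty$ bounds, $|S_j|\ge cH/V$ on a set of measure at least $cV$. Therefore
$$\frac{2^{js}\|S_j\|_\tau}{\|S\|_p}\ge c\,n^sV^{1/\tau-1/p}=c\,n^\gamma .\qquad∎$$

Our next observation shows that some restriction on $N$ is needed.

**Proposition 7.2.** *If $\phi=(1+|\cdot|^2)^{-N}$ and $2Np=d$, then $\mathcal B_2=\infty$.*

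**Proof:** For large $y$, let $S:=\phi-\phi(\cdot-ye_1)$. Since $|S(x)|\le Cy|x|^{-2N-1}$ for $|x|\ge2y$, we have $\|S\|_p^p\le C\log y$.

Let $g^{(j)}$ be the block with index $0$ of the function $(2^{2j}+|\cdot|^2)^{-N}$. By scaling, and because $s+2N=d/\tau$,
$$2^{js}\|S_j\|_\tau=\|g^{(j)}-g^{(j)}(\cdot-2^jye_1)\|_\tau .$$
As $j\to-\infty$, the functions $g^{(j)}$ converge uniformly to the block with index $0$ of $|\cdot|^{-2N}$, which is a nonzero Schwartz function. The right side is therefore at least $c$ whenever $C/y\le2^j\le1/C$. It follows that $\|S\|_{\dot B^s_{\tau\tau}}\ge c(\log y)^{1/\tau}$. Since $\tau<p$, the ratio in (1.2) is unbounded as $y\to\infty$. ∎

We now apply these results to the error of $n$-term approximation,
$$\sigma_n(f)_p:=\inf_{S\in\Sigma_n}\|f-S\|_p .$$

**Corollary 7.3.** *Assume* **A1–2**, *and let $\beta>0$. If $f\in L_p$ and $\sigma_n(f)_p=O(n^{-\beta})$, then $f\in\dot B^s_{\tau\tau}$ for every $0<s<2d\beta/(d+1)$. For each $s>2d\beta/(d+1)$, this implication is false.*

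**Proof:** The condition $s<2d\beta/(d+1)$ means that $\gamma<\beta$. Choose $S^{(k)}\in\Sigma_{2^k}$ with $\|f-S^{(k)}\|_p=O(2^{-k\beta})$. By Theorem 6.1,
$$\|S^{(k+1)}-S^{(k)}\|_{\dot B^s_{\tau\tau}}=O\big(2^{k(\gamma+\varepsilon-\beta)}\big).$$
For small $\varepsilon$, the sequence $S^{(k)}$ is therefore bounded in $\dot B^s_{\tau\tau}$. Its blocks converge pointwise to those of $f$, and Fatou's lemma gives the first assertion.

The functions with $\|f\|_p+\sup_nn^\beta\sigma_n(f)_p<\infty$ form a complete quasi-normed space, see [4, Chapter 7]. If this space is contained in $\dot B^s_{\tau\tau}$, the closed graph theorem shows that the inclusion is bounded. Applied to $S\in\Sigma_n$, this gives $\mathcal B_n\le Cn^\beta$. By Proposition 7.1, we must then have $\gamma\le\beta$. ∎

We end with a comparison to wavelets. For a suitable wavelet basis, the error of $K$-term approximation in $L_p$ is at most $CK^{-s/d}\|f\|_{\dot B^s_{\tau\tau}}$, see [3]. For $p\ge2$, Theorem 6.1 therefore shows that every $S\in\Sigma_n$ can be approximated by $K$ wavelets with relative error at most $C_s(n^{(d+1)/2}/K)^{s/d}$, for any $s>0$. Proposition 7.1, together with the Bernstein inequality for wavelets, shows that the exponent $(d+1)/2$ cannot be lowered. In this sense, $n$ shifts of an inverse multiquadric can do the work of $n^{(d+1)/2}$ wavelets, and of no more.
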